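\documentclass{amsart}

\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Concentration of order statistics by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For samples from a distribution with non-decreasing hazard rate, Boucheron and Thomas bounded the variance and the logarithmic moment generating function of an order statistic in terms of one adjacent spacing. This note gives a short, self-contained proof of their theorem. It does not use the Efron-Stein inequality, entropy, or Herbst's argument. The independent variables in R\'enyi's representation are integrated out one at a time, and each step is an integration by parts followed by Chebyshev's association inequality. The same induction gives the optimal constant in the bound on the variance in terms of the hazard rate.
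\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The aim of this note is to give an elementary proof of the main result of Boucheron and Thomas \cite[Theorem 2.9]{BT12}. Throughout, $X_{(1)}\geq\dots\geq X_{(n)}$ is a sample of $n$ independent observations from an absolutely continuous distribution function $F$, sorted from largest to smallest. We write $\Delta_k=X_{(k)}-X_{(k+1)}$ for the spacings and $h=F'/(1-F)$ for the hazard rate. When $h$ is non-decreasing, the result provides variance bounds for all ranks, together with the exponential Efron-Stein inequality
\[
\log\E e^{\lambda(X_{(k)}-\E X_{(k)})}\leq\frac{\lambda k}{2}\,\E\big[\Delta_k(e^{\lambda\Delta_k}-1)\big],
\qquad \lambda\geq0,\quad 1\leq k\leq n/2.
\]
The complete statement is Theorem~\ref{thm:main} below.

The proof in \cite{BT12} starts from two general theorems on product spaces. The Efron-Stein inequality \cite{ES81} handles the variance. Massart's modified logarithmic Sobolev inequality \cite{Mas00}, which rests on the sub-additivity of entropy, bounds the entropy of $e^{\lambda X_{(k)}}$. This bound is decoupled by negative association, and the resulting differential inequality in $\lambda$ is integrated by Herbst's argument. Zhang and Ong \cite{ZO21} follow the same route to cover all ranks $k<n$ and the left tail. Other approaches \cite{BT15,Tan17} start from functional inequalities for the exponential distribution, such as those of Bobkov and Ledoux \cite{BL97}. They give bounds in terms of the hazard rate, with larger constants, and do not produce the spacing inequalities.

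We keep three ingredients of \cite{BT12}: R\'enyi's representation \cite{Ren53}, the concavity that comes from a monotone hazard rate, and Chebyshev's association inequality. The point of this note is that they make the product space theorems and Herbst's argument unnecessary. By the first two, $\lambda X_{(k)}$ is a concave function $g$ of a sum of independent exponential variables. Integrating out one summand $\xi$ replaces $g$ by
\[
G(y)=\log\E e^{g(y+\xi)}.
\]
Because $\xi$ is exponential, $G'$ is an explicit function of $G-g$. This shows that $G$ is again concave, and that the error $G(y)-\E g(y+\xi)$ is controlled by $G'(y)$. The theorem follows by induction on the rank, with $\lambda$ fixed.

Integrating out one variable at a time is a standard device, familiar from the martingale method \cite{BLM13}. The concavity of $G$ is also a special case of Pr\'ekopa's theorem \cite{Pre73}. That concavity allows upper tails to be controlled by averaged quantities, instead of Lipschitz constants, is known for functions of Gaussian vectors from Paouris and Valettas \cite{PV18} and Chen \cite{Che23}. None of these results is used below.

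Section~\ref{sec:main} contains the whole proof, including short proofs of the classical facts it needs. Section~\ref{sec:assess} checks the sharpness of the improved variance bound on exponential and Gaussian samples.

\section{Order statistics and exponential increments}
\label{sec:main}

Derivatives of concave functions are taken from the right. We begin with the classical reduction to exponential variables.

\begin{lem}\textsf{(R\'enyi's representation.)}
\label{lem:renyi}
Assume that $h$ is non-decreasing. There are an increasing concave function $u$ on $(0,\infty)$ and independent exponential variables $\xi_1,\dots,\xi_n$, with $\E\xi_j=1/j$, such that almost surely, for $1\leq k\leq n$,
\[
X_{(k)}=u(Y_k)\quad\text{and}\quad \frac1{h(X_{(k)})}=u'(Y_k),
\qquad\text{where } Y_k=\xi_k+\dots+\xi_n .
\]
\end{lem}

\begin{proof}
The function $H=-\log(1-F)$ is a primitive of $h$, so it is a convex increasing bijection from $\{0<F<1\}$ onto $(0,\infty)$. Its inverse $u$ is increasing and concave, and $u'=1/(h\circ u)$ almost everywhere. The variables $Y_k=H(X_{(k)})$ form a sorted standard exponential sample, with density $n!\exp(-\sum_j y_j)$ on $\{y_1>\dots>y_n>0\}$. Set $Y_{n+1}=0$ and $\xi_j=Y_j-Y_{j+1}$. This change of variables has unit Jacobian and $\sum_jY_j=\sum_jj\xi_j$, so $(\xi_1,\dots,\xi_n)$ has density $\prod_j je^{-jx_j}$ on $(0,\infty)^n$.
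\end{proof}

We keep the convention $Y_{n+1}=0$. For $x\geq0$, let
\[
\ell(x)=\sum_{r\geq2}\frac{x^r}{r},\qquad L_k(x)=\sum_{j=k}^n\ell(x/j),\qquad L_{n+1}=0 .
\]
Thus $\ell(x)=-\log(1-x)-x$ for $x<1$, and $\ell(x)=\infty$ otherwise. The functions $\ell$ and $L_k$ are convex and non-decreasing, and $L_k$ is the logarithmic moment generating function of $Y_k-\E Y_k$.

Let $\cC$ be the class of bounded, Lipschitz, non-decreasing, concave functions on $[0,\infty)$, and write $P_kf(y)=\E f(y+\xi_k)$. The next lemma describes the effect of integrating out $\xi_k$.

\begin{lem}\textsf{(One exponential increment.)}
\label{lem:step}
Let $g\in\cC$, $1\leq k\leq n$ and $G=\log P_k(e^g)$. Then $G\in\cC$, and
\[
\text{i)}\ \ G'=k(1-e^{g-G}),\qquad
\text{ii)}\ \ G'\leq P_k(g'),\qquad
\text{iii)}\ \ G\leq P_kg+\ell(G'/k).
\]
\end{lem}

\begin{proof}
For bounded Lipschitz $f$, differentiation under the expectation and integration by parts against the density $ke^{-kx}$ give
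\begin{equation}\label{eq:ibp}
(P_kf)'=P_k(f')=k(P_kf-f).
\end{equation}
Taking $f=e^g$ and dividing by $e^G$, we get
\[
G'=\frac{P_k(g'e^g)}{P_k(e^g)}=k(1-e^{g-G}),
\]
which contains i). As $g$ is non-decreasing and concave,
\[
(G-g)(y)=\log\E e^{g(y+\xi_k)-g(y)}
\]
is non-negative and non-increasing in $y$. By i), the same is true of $G'$. Since $G'<k$ and $G$ is bounded, $G\in\cC$.

Next, $g'$ is non-increasing and $e^g$ is non-decreasing, so $(g'(s)-g'(t))(e^{g(s)}-e^{g(t)})\leq0$ for all $s,t$. Averaging over two independent copies of $y+\xi_k$ gives Chebyshev's association inequality $P_k(g'e^g)\leq P_k(g')P_k(e^g)$. This is ii).

Finally, by i), by \eqref{eq:ibp} with $f=g$, and by ii),
\[
G-P_kg=(G-g)-(P_kg-g)=-\log\Big(1-\frac{G'}k\Big)-\frac{P_k(g')}k\leq\ell\Big(\frac{G'}k\Big).\qedhere
\]
\end{proof}

Iterating the lemma compares a concave function of $Y_k$ with the linear ones.

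\begin{prp}\textsf{(Bound in terms of the derivative.)}
\label{prp:slope}
For $g\in\cC$ and $1\leq k\leq n+1$,
\[
\log\E e^{g(Y_k)}\leq\E g(Y_k)+\E L_k\big(g'(Y_k)\big).
\]
\end{prp}

\begin{proof}
We use downward induction on $k$. For $k=n+1$ both sides equal $g(0)$. Let $k\leq n$ and $G=\log P_k(e^g)$. Since $Y_k=Y_{k+1}+\xi_k$ with independent summands, the induction hypothesis applied to $G\in\cC$ gives
\begin{equation}\label{eq:peel}
\log\E e^{g(Y_k)}=\log\E e^{G(Y_{k+1})}\leq\E\Big[\big(G+L_{k+1}(G')\big)(Y_{k+1})\Big].
\end{equation}
By iii), then by ii) and Jensen's inequality,
\[
G+L_{k+1}(G')\leq P_kg+L_k(G')\leq P_k\big(g+L_k(g')\big).
\]
Evaluate at $Y_{k+1}$ and take expectations.
\end{proof}

Spacings appear when the right-hand side of \eqref{eq:peel} is estimated with i) instead. Let $\tau(x)=e^x-1-x$.

\begin{prp}\textsf{(Bound in terms of one increment.)}
\label{prp:spacing}
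For $g\in\cC$ and $1\leq k\leq n$,
\[
\log\E e^{g(Y_k)}\leq\E g(Y_k)+k\,\E\,\tau\big(g(Y_k)-g(Y_{k+1})\big).
\]
\end{prp}

\begin{proof}
Let $G=\log P_k(e^g)$ and $D=G-g\geq0$. By i), $\ell(G'/k)=\tau(-D)\leq\tau(D)$. The series defining $\ell$ shows that $\ell(cx)\leq c^2\ell(x)$ for $0<c\leq1$, so
\[
L_{k+1}(G')\leq\ell(G'/k)\sum_{j>k}\frac{k^2}{j^2}\leq k\,\tau(D).
\]
Jensen's inequality gives $G\geq P_kg$, hence $G\leq P_kg+k(G-P_kg)$. Adding the two bounds,
\[
G+L_{k+1}(G')\leq P_kg+k\big(e^D-1-(P_kg-g)\big).
\]
At the point $y$, the right-hand side equals $\E\big[g(y+\xi_k)+k\,\tau(g(y+\xi_k)-g(y))\big]$. Substitute this into \eqref{eq:peel}.
\end{proof}

We can now prove the theorem of Boucheron and Thomas. Variances and upper bounds are allowed to be infinite.

\begin{thm}
\label{thm:main}
Assume that $F$ has non-decreasing hazard rate $h$. Let $V_k=k\Delta_k^2$ and $s_k=\sum_{j=k}^nj^{-2}$. For $1\leq k<n$,
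\begin{equation}\label{eq:var1}
\Var[X_{(k)}]\leq\E V_k\leq\frac2k\,\E\Big[\frac1{h(X_{(k+1)})^2}\Big].
\end{equation}
For $1\leq k\leq n$,
\begin{equation}\label{eq:var2}
\Var[X_{(k)}]\leq s_k\,\E\Big[\frac1{h(X_{(k)})^2}\Big],
\qquad\text{and}\quad s_k\leq\frac{2(n-k+1)}{(k-1)^2}\ \text{ if } k\geq2 .
\end{equation}
For $1\leq k<n$ and $\lambda\geq0$,
\begin{equation}\label{eq:mgf}
\log\E e^{\lambda(X_{(k)}-\E X_{(k)})}\leq k\,\E\,\tau(\lambda\Delta_k)
\leq\frac{\lambda k}2\,\E\big[\Delta_k(e^{\lambda\Delta_k}-1)\big].
\end{equation}
\end{thm}

Theorem 2.9 of \cite{BT12} consists of \eqref{eq:var1} and the outer inequality of \eqref{eq:mgf} for $k\leq n/2$, and of \eqref{eq:var2} for $k>n/2$ with $s_k$ replaced by its upper bound. Writing $\Delta_k=\sqrt{V_k/k}$ gives the second form of \eqref{eq:mgf} stated there. No moment assumption is needed: the proof shows that $X_{(k)}$ is square-integrable as soon as one of the bounds is finite (with $\lambda>0$ in \eqref{eq:mgf}).

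\begin{proof}
We use Lemma~\ref{lem:renyi}. The function $u$ need not belong to $\cC$, so for $N\geq1$ we set
\[
u_N(y)=u(1)+\int_1^y\min(u'(t),N)\,\mathbf 1_{\{t<N\}}\,\mathrm dt,\qquad y\geq0 .
\]
Then $u_N\in\cC$ and $0\leq u_N'\leq u'$. The variables $Z_N=u_N(Y_k)$ converge almost surely to $X_{(k)}$, and $|Z_N-u(1)|\leq|X_{(k)}-u(1)|$. For $k<n$, we also have $0\leq u_N(Y_k)-u_N(Y_{k+1})\leq\Delta_k$.

Apply Propositions~\ref{prp:slope} and~\ref{prp:spacing} to $g=\lambda u_N$, divide by $\lambda^2/2$, and let $\lambda$ decrease to $0$. All the variables involved are bounded, while $L_k(x)\sim s_kx^2/2$ and $\tau(x)\sim x^2/2$ at $0$. Hence
\[
\Var[Z_N]\leq s_k\,\E\big[u'(Y_k)^2\big]
\qquad\text{and, for $k<n$,}\qquad
\Var[Z_N]\leq k\,\E\Delta_k^2 .
\]
A variance is half the expected squared difference of two independent copies, so Fatou's lemma gives $\Var[X_{(k)}]\leq\liminf_N\Var[Z_N]$. This proves the first inequalities in \eqref{eq:var1} and \eqref{eq:var2}.

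For the first inequality in \eqref{eq:mgf}, we may assume that $\lambda>0$ and $\E\,\tau(\lambda\Delta_k)<\infty$. Then $\E\Delta_k^2<\infty$, so $X_{(k)}$ is square-integrable by what we have just proved, and $\E Z_N\to\E X_{(k)}$ by dominated convergence. As $\tau$ increases on $[0,\infty)$, Proposition~\ref{prp:spacing} gives
\[
\log\E e^{\lambda(Z_N-\E Z_N)}\leq k\,\E\,\tau(\lambda\Delta_k),
\]
and Fatou's lemma applies again.

Three elementary estimates remain. By concavity, $\Delta_k\leq u'(Y_{k+1})\,\xi_k$, where $\xi_k$ is independent of $Y_{k+1}$ and $\E\xi_k^2=2/k^2$. This completes \eqref{eq:var1}. The bound $s_k\leq(n-k+1)/k^2$ completes \eqref{eq:var2}. Comparing power series gives $\tau(x)\leq x(e^x-1)/2$ for $x\geq0$, which completes \eqref{eq:mgf}.
\end{proof}

\begin{rem}
The Efron-Stein inequality yields $\Var[X_{(k)}]\leq\E V_k$ for an arbitrary distribution \cite[Proposition 2.3]{BT12}. The argument above recovers that auxiliary statement only under the hypothesis of the theorem.
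\end{rem}

\section{Assessment of the variance bound}
\label{sec:assess}

Bounds of the form $\Var[X_{(k)}]\leq Cs_k\,\E[h(X_{(k)})^{-2}]$ are discussed in \cite[Section 2.5]{BT15}. There the value $C=4$ is obtained for any positive density, the value $C=2$ is quoted for non-decreasing hazard rates, and it is noted that $C$ cannot be less than $1$. Inequality \eqref{eq:var2} reaches $C=1$. For the standard exponential distribution it is an equality for all $n$ and $k$, because $h=1$ and $\Var[Y_k]=s_k$.

The bound is also asymptotically exact for the maximum of the absolute values of $n$ independent standard Gaussian variables. Let $\phi$ and $\overline\Phi$ be the Gaussian density and survival function. The hazard rate $h=\phi/\overline\Phi$ is non-decreasing on $[0,\infty)$, and $h(x)\geq\max(x,\sqrt{2/\pi})$. For $0<c<2$, splitting according to whether $X_{(1)}$ exceeds $\sqrt{c\log n}$ gives
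\[
\E\Big[\frac1{h(X_{(1)})^2}\Big]\leq\frac1{c\log n}+\frac\pi2\exp\Big(-2n\,\overline\Phi\big(\sqrt{c\log n}\big)\Big)=\frac{1+o(1)}{c\log n}.
\]
As $s_1\leq\pi^2/6$ and $c$ may be taken close to $2$, the upper bound in \eqref{eq:var2} is at most $(1+o(1))\,\pi^2/(12\log n)$. This is the asymptotic value of $\Var[X_{(1)}]$ recalled in \cite[Section 4]{BT12}.

\end{document}
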